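# Optimal fluxon transmission through N impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest threshold pinning current attainable with $N$ point impurities in a damped, dc-biased long Josephson junction is determined. Within the McLaughlin–Scott equations it is proved that, among all arrays forming an energy barrier of height $2H$, the least threshold is $H[\ln N+O(\ln\ln N)]/(\pi^3N)$ for every value of the dissipation. Equidistant microshorts with linearly growing amplitudes attain this value, and the resonant distance between them is asymptotic to $\pi^2/\ln N$. The threshold of a given microshort or microresistor can be lowered to order $\ln N/N$ by weaker impurities of the same type, and no further. For weak microshorts the upper bounds are also proved for the sine-Gordon equation itself, together with a lower bound that matches the optimal law when $N\le 1/H$.

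## 1 Introduction and the background

A fluxon in a long Josephson junction (LJJ) is a kink of the sine-Gordon (SG) equation, driven by the bias current and slowed by dissipation [1]. An impurity traps an incoming fluxon unless the bias exceeds a threshold $\gamma_{thr}$. Approximate formulas for this threshold are known for one microshort, one microresistor and a periodic lattice [2–4].

Zolotaryuk [5] found numerically that adding impurities can help the fluxon. For a suitably ordered pair of microshorts or microresistors, $\gamma_{thr}$ has a minimum as a function of their distance, and this minimum lies below the threshold of the stronger one. The minimum deepened as the number of microshorts was raised to five, which was explained by the barrier turning into a gentle slope. Subsequent studies treated wide junctions [6] and impurities of finite size [7,8]. Arrays have also been optimized for ac-driven ratchets [9]. To our knowledge, it has not been established how deep the minimum can be, which array is best, or whether the threshold tends to zero as impurities are added.

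This paper answers these questions for large $N$, with proofs. The answer reflects a competition between two effects. A ramp of $N$ microshorts a distance $a$ apart has a slope of order $1/(Na)$, while its discreteness creates a ripple of order $e^{-\pi^2/a}$. The two balance at $a\simeq\pi^2/\ln N$. The main point is that no other choice of positions, amplitudes or signs does better at leading order, even with the help of the fluxon's inertia.

Several tools are borrowed. The energy balance is that of [2,3]. The combination of a Blaschke product with Jensen's inequality comes from lower bounds for quadrature rules [10], and the ripple estimate is the usual one for the trapezoidal rule [11]. For the SG equation we use the standard energy method for kinks [12] and the analyticity argument for exponentially small splitting [13].

Section 2 introduces the model. Section 3 states the results for the collective-coordinate equations, proves them, and then turns to the full SG equation. Section 4 contains the conclusions and the remaining gaps.

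## 2 The model

In the usual dimensionless units the phase difference obeys

$$\phi_{tt}+\alpha\phi_t-\phi_{xx}+(1+m)\sin\phi+\gamma=0,\qquad m=\sum_{n=1}^N\mu_n\delta(x-a_n).\tag{1}$$

Here $\alpha>0$ is the dissipation, $\gamma>0$ is the bias, and $a_1<\dots<a_N$. Microshorts have $\mu_n>0$ and microresistors have $\mu_n<0$. Zero amplitudes are allowed. We write $F=\pi\gamma$, $K(x)=\cosh^{-2}x$ and

$$V(X)=\sum_n\mu_nK(X-a_n),\qquad H=\sup V,\qquad \|m\|=\sup_X\sum_n|\mu_n|K(X-a_n).\tag{2}$$

To first order, $2V(X)$ is the potential energy of a fluxon at $X$. We call $H$ the *height* of the array. For microshorts $H=\|m\|$.

We shall use $\int K=2$, $|K'|\le2K$, $|K''|\le4K$ and

$$\hat K(k)=\frac{\pi k}{\sinh(\pi k/2)},\qquad K(x+y)\le4e^{-2y}K(x)\quad(x,y\ge0).\tag{3}$$

The letters $c,C$ denote positive constants independent of $N$.

## 3 Fluxon transmission

### 3.1 Collective coordinates and the main results

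Let $X$ and $v$ be the position and velocity parameters of the fluxon. Put $\Gamma=(1-v^2)^{-1/2}$ and $p=v\Gamma$. The McLaughlin–Scott equations [2], which are equations (2)–(3) of [5], become

$$\dot X=v\Big(1+\frac{W_\Gamma}{4}\Big),\qquad \dot p=\frac{F-W_X}{4}-\alpha p,\qquad W(X,\Gamma)=\sum_n\mu_nK\big(\Gamma(X-a_n)\big).\tag{4}$$

No non-relativistic limit is taken. The incoming fluxon has $X\to-\infty$ and $p\to p_\infty=F/(4\alpha)$ as $t\to-\infty$. It is *transmitted* if $X\to+\infty$ as $t\to+\infty$. The threshold $\gamma_{thr}$ is the infimum of the biases at which this happens.

Fix $M<1$ and call an array *admissible* if $\|m\|\le M$. This keeps the effective mass in (4) positive. Indeed, $\cosh y\cosh(\xi-y)\le\cosh\xi$ for $y$ between $0$ and $\xi$, so $|\xi|K(\xi)\le(K*K)(\xi)$. Hence

$$|W_\Gamma|\le2\sum_n|\mu_n|(K*K)(X-a_n)\le4M,$$

and $\dot X$ has the sign of $p$.

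Half of the fluxon energy, measured from the rest energy, is $E=4(\Gamma-1)+W$. Equations (4) and the bound on $W_\Gamma$ give

$$\dot E=(F-4\alpha p)\dot X,\tag{5}$$

$$4(1-M)(\Gamma-1)\le E-V\le8(\Gamma-1)\le\min(8|p|,4p^2).\tag{6}$$

While $p>0$ we regard $E$ as a function of $X$, with $E'=F-4\alpha p$. It decreases wherever $p>p_\infty$, so (6) yields

$$E\le H+4p_\infty^2.\tag{7}$$

**Lemma 1.** *Either the fluxon is transmitted with $p>0$ throughout, or it comes to rest, in finite or infinite time, at a point $X_*$ that it never passes. At that point $E=V$ and $V'\ge F$. In particular, $\gamma_{thr}\le\max V'/\pi$.*

*Proof.* Suppose $p$ first vanishes at a finite time, at $X_*$. Then $\dot p<0$ there, since a fixed point cannot be reached in finite time. Thus $V'(X_*)>F$. The quantity $E-FX$ never increases and is at least $V-FX$, so the fluxon cannot pass $X_*$.

Suppose instead that $p>0$ always and $X\to X_*<\infty$. By (6) and (7), $p$ and $\dot p$ are bounded, and $\int^\infty p\,dt<\infty$. Hence $p\to0$, and (4) forces $V'(X_*)=F$. ∎

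Our first result prescribes the height of the barrier.

**Theorem 1.** *Fix $\alpha>0$ and $0<H\le M$. Let $\gamma_N(H)$ be the infimum of $\gamma_{thr}$ over all admissible arrays of $N$ impurities of height $H$, with arbitrary positions and signs. Then*

$$\gamma_N(H)=\frac{H}{\pi^3}\,\frac{\ln N+O(\ln\ln N)}{N}\qquad(N\to\infty).\tag{8}$$

*To this accuracy the infimum is attained by equidistant microshorts with linearly growing amplitudes. Every sequence of admissible equidistant arrays of height $H$ with $\gamma_{thr}\sim\gamma_N(H)$ has spacing $a\sim\pi^2/\ln N$.*

The second result prescribes the strongest impurity, as in [5]. Let $\gamma_N^+(\mu)$ be the infimum of $\gamma_{thr}$ over admissible arrays of $N$ microshorts with $\max|\mu_n|=\mu$. Define $\gamma_N^-(\mu)$ in the same way for microresistors. Put $\kappa=\max K'=4/(3\sqrt3)$.

**Theorem 2.** *Let $\alpha>0$ and $0<2\kappa\mu<M$. With $h_+=\mu$ and $h_-=\min(\mu/4,\alpha\sqrt{2\mu})$,*

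$$h_\pm\le\liminf_{N\to\infty}\frac{\pi^3N\gamma_N^\pm}{\ln N}\le\limsup_{N\to\infty}\frac{\pi^3N\gamma_N^\pm}{\ln N}\le2\kappa\mu\approx1.54\,\mu.\tag{9}$$

*If $0<\epsilon\le1/2$ and $\alpha\le\epsilon\sqrt\mu/[46\ln(20/\epsilon)]$, the upper bound for microshorts improves to $(1+\epsilon)\mu$.*

The enhancement factor of [5] is the ratio of $\gamma_{thr}$ to the threshold of the strongest impurity alone. By (9), its optimal value has exact order $\ln N/N$. The hypothesis allows every $\mu\le0.64$, including the value $0.6$ used for the arrays in Fig. 4 of [5].

### 3.2 A lower bound for arbitrary arrays

The next lemma says that the potential of a few impurities cannot follow a slowly varying nonzero profile.

**Lemma 2.** *Let $I$ be an interval of length $L$. Let $E$ be a function on $I$ with $0<A\le|E|\le\|m\|$ and total variation at most $2FL$. Put $\zeta=L^{-1}\int_I|V-E|\,dx$, and let $N_L\le N$ be the largest number of impurities in any interval of length $L$. Then*

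$$A\,e^{-\pi^2N_L/L}\le2\zeta+8F+8\|m\|/L.\tag{10}$$

*Proof.* Let $q(x)=1/[2\pi\cosh(x/2)]$. Then $\int q=1$ and $q_1=\int|x|q\,dx\le8/\pi$. For $y\in I$ define

$$B(z)=\prod_n\tanh^2\frac{z-a_n}{2},\qquad T(z)=B(z)q(z-y),\qquad S(x)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}T(x+it)\,dt.$$

The function $T$ is holomorphic for $|\mathrm{Im}\,z|<\pi$ and decays exponentially. For $|t|\le\pi/2$ we have $|B(x+it)|\le1$ and $|q(x+it)|\le\sqrt2\,q(x)$. Hence $|S(x)|\le q(x-y)/\sqrt2$.

A shift of the contour and (3) give $\hat S=\hat T/\hat K$, that is, $K*S=T$. Therefore

$$\int VS\,dx=\sum_n\mu_nT(a_n)=0,\qquad \int S\,dx=\frac12\int T\,dx.$$

Integrating $[V-E(y)]S$ over the line, we obtain

$$A\int B(x)q(x-y)\,dx\le\sqrt2\int|V(x)-E(y)|\,q(x-y)\,dx.\tag{11}$$

Now average (11) over $y\in I$. The function $\Lambda=q*[-\ln\tanh^2(\cdot/2)]$ is positive and has integral $\pi^2$. By Jensen's inequality, the average of the left side is at least

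$$A\exp\Big[-\frac1L\sum_n\int_I\Lambda(y-a_n)\,dy\Big]\ge Ae^{-\pi^2N_L/L}.$$

On the right side, for $x\in I$ use $|V(x)-E(y)|\le|V(x)-E(x)|+|E(x)-E(y)|$. These two terms contribute at most $\zeta$ and $2Fq_1$ to the averaged integral. The points $x\notin I$ contribute at most $2\|m\|q_1/L$. Since $2\sqrt2\,q_1<8$, inequality (10) follows. ∎

Consider a transmitted fluxon whose energy rises from a level $E_0$ to a level $E_1=E_0+\Delta$. Assume that both levels lie in $[A,\|m\|]$, or both in $[-\|m\|,-A]$. Choose an interval $I$ on which $E$ goes from $E_0$ to $E_1$ while staying between them. By (5), $4\alpha\int_Ip\,dX=FL-\Delta$. Together with (6) this gives

$$L\ge\Delta/F,\qquad \int_I|E'|\,dX\le2FL,\qquad \zeta\le2F/\alpha.\tag{12}$$

With $Q=4/\alpha+8+8\|m\|/\Delta$, Lemma 2 now yields

$$\frac{\pi^2N_L}{L}\ge\ln\frac{A}{QF},\qquad\text{and hence}\qquad F\ge\frac{\Delta}{\pi^2N}\ln\frac{A}{QF}.\tag{13}$$

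*Lower bound in Theorem 1.* We may assume $F\le H\ln N/N$. The incoming energy is at most $2p_\infty^2$, which is less than $H/\ln N$ for large $N$. A transmitted fluxon reaches $E\ge H$, because $E\ge V$. Take $A=E_0=H/\ln N$ and $E_1=H$. Then $Q$ is bounded, and (13) gives

$$F\ge\frac{H}{\pi^2N}\,(\ln N-2\ln\ln N-C).$$

*The resonant distance.* Consider equidistant arrays that transmit at $F\sim H\ln N/(\pi^2N)$, and take the same $I$. Here $N_L\le L/a+1$ and $L\to\infty$, so (13) gives $\pi^2/a\ge(1-o(1))\ln N$.

For the opposite inequality, (12) shows that $V\ge A/2$ on $I$ outside a set of measure at most $2\zeta L/A=o(L)$. By (3), $V\ge A/2$ is possible only within a distance $O(\ln\ln N)$ of $[a_1,a_N]$. Hence $(1-o(1))L\le Na+O(\ln\ln N)$. Since $L\ge\Delta/F\sim\pi^2N/\ln N$, we get $a\ge(1-o(1))\pi^2/\ln N$.

### 3.3 Transmission through a ramp of microshorts

**Lemma 3.** *Let $0<a<1/4$ and $m=a\sum_j\rho_j\delta(x-ja)$, with finitely many nonzero $\rho_j$. Put $d_j=\rho_{j+1}-\rho_j$. Then*

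$$V'(x)=\sum_jd_jK_a(x-ja),\qquad |K_a-K|\le4aK+\omega,\qquad \omega\le Ca^{-2}e^{-\pi^2/a},\tag{14}$$

*where $K_a(x)=a\sum_{j\ge1}K'(x-ja)$.*

*Proof.* The identity is summation by parts. For $x\le0$, $K_a(x)$ is a Riemann sum for $\int_0^\infty K'(x-y)\,dy=K(x)$. Its error is at most

$$a\int_{-\infty}^x|K''|\le4a(1+\tanh x)\le4aK(x).$$

For $x>0$ write $K_a=P-a\sum_{j\le0}K'(x-ja)$, where $P$ is the corresponding sum over all integers. The term after $P$ differs from $K(x)$ by at most $4aK(x)$, for the same reason. Poisson summation and (3) give

$$|P|\le\omega:=2\pi\sum_{l\ge1}\frac{(2\pi l/a)^2}{\sinh(\pi^2l/a)},$$

and this sum obeys the stated bound. ∎

Define the ramp by

$$J=N-1,\qquad a=\frac{\pi^2}{\ln N+2\ln\ln N},\qquad \rho_j=\rho\Big(1+\frac jJ\Big)\quad(-J\le j\le0),$$

with $\rho_j=0$ otherwise. It has $N-1$ microshorts and ends at the origin. Here $d_j=\rho/J$ for $-J\le j<0$, $d_0=-\rho$, and $\omega=O(1/N)$. The Riemann-sum estimate gives $|a\sum_jK(x-ja)-2|\le2a$. By (14), the potential $V_r$ of the ramp satisfies

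$$V_r'(x)\le F_N-(1-4a)\rho K(x),\tag{15}$$

where

$$F_N=\frac{2\rho(1+a)(1+4a)}{Ja}+2\rho\omega=\frac{2\rho}{\pi^2N}\,[\ln N+2\ln\ln N+O(1)].$$

Riemann sums also give

$$V_r\le2\rho(1+a),\qquad V_r(-\ln N)=2\rho[1+O(a)],\qquad V_r(x)\to\rho(1-\tanh x),\tag{16}$$

the last locally uniformly as $N\to\infty$.

Choose $\rho=\frac H2[1+O(a)]$ so that the height is exactly $H$. Lemma 1 and (15) give $\gamma_{thr}\le F_N/\pi$. This completes the proof of Theorem 1. ∎

### 3.4 Transmission through a given microshort or microresistor

We now prove Theorem 2. In the lower bounds we may again assume $F=O(\ln N/N)$.

*Lower bound for microshorts.* Since $H\ge\mu$, we can apply (13) with $A=E_0=\mu/\ln N$ and $E_1=\mu$. This gives the constant $h_+$.

*Lower bound for microresistors.* Now $H=0$, so $E\le o(1)$ by (7). On the unit interval centred at the strongest impurity, $V\le-3\mu/4$. Either $E<-\mu/4$ somewhere on this interval, or (6) gives $p\ge\sqrt{\mu/8}$ throughout it. In the second case $E$ drops by at least $\alpha\sqrt{2\mu}-F$ across the interval. In both cases $\min E\le-h_-+o(1)$.

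A transmitted fluxon must recover this energy, because $E\ge V\to0$. Apply (13) with $E_0=-h_-+A$ and $E_1=-A$, and let $A\to0$ after $N\to\infty$. This gives the constant $h_-$.

*Upper bound.* The descending edge of the ramp can hide a microshort. Let $\tanh b=1/\sqrt3$ and $z=\tanh x/\sqrt3$. The addition formula for $\tanh$ gives

$$\frac{K'(x-b)}{K(x)}=\kappa\,\frac{1-3z}{(1-z)^3}\le\kappa,\tag{17}$$

because $(1-z)^3-(1-3z)=z^2(3-z)\ge0$.

Take the ramp with $\rho=\kappa\mu/(1-4a)$ and put the given microshort at $x=b$. It is the strongest impurity, since the others have amplitudes at most $\rho a\to0$. By (15) and (17), $V'\le F_N$ everywhere, so $\gamma_{thr}\le F_N/\pi$.

It remains to check admissibility. For $x\le-\ln N$ we have $V\le2\rho+o(1)$. On $[-\ln N,b]$ the potential rises by at most $O(F_N\ln N)=o(1)$, and beyond $b$ it decreases. Thus $\|m\|\le2\kappa\mu+o(1)<M$.

The reflection $(a_n,\mu_n)\mapsto(-a_n,-\mu_n)$ preserves $\max V'$ and $\|m\|$. It gives the same bound for microresistors, with the strongest one placed first.

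*Weak dissipation.* Here the fluxon can cross the given microshort by inertia. Take $2\rho=(1+\epsilon)\mu$ and put the microshort at $x=D=\ln(20/\epsilon)$. For $x\le0$, (3) gives $\mu K'(x-D)\le8\mu e^{-2D}K(x)$, so $V'\le F_N$ there by (15). For $x\ge D$ we have $V'<0$. At a bias $F$ slightly above $F_N$, the fluxon can therefore stop only in $(0,D)$.

By (16), for large $N$,

$$E(-D)\ge V(-D)\ge(1+3\epsilon/4)\mu.$$

Treating the two halves of $[0,D]$ separately, we also find

$$\max_{[0,D]}V\le\max(\rho+4\mu e^{-D},\ \mu+2\rho e^{-D})+o(1)\le(1+\epsilon/4)\mu.$$

As before, $H\le2\rho+o(1)$, so the array is admissible. Since $W\ge0$, inequality (7) gives $4(\Gamma-1)\le2\mu$, and hence $p\le\sqrt{2\mu}$. The energy lost on $[-D,D]$ is thus at most $8\alpha D\sqrt{2\mu}\le\epsilon\mu/4$. Consequently $E>V$ on $[0,D]$, and Lemma 1 shows that the fluxon is transmitted. ∎

The amplitudes in Fig. 4 of [5] decrease roughly geometrically away from the strongest microshort. Continuing such a family cannot drive the threshold to zero. Indeed, if microshorts transmit at $F\le\alpha\mu/8$, then (12) with $E_0=\mu/2$ and $E_1=\mu$ gives

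$$2\sum_n\mu_n=\int V\,dx\ge(\mu/2-\zeta)L\ge\frac{\mu^2}{8F}.$$

The total amplitude must therefore grow without bound if the threshold is to vanish.

### 3.5 Transmission in the full SG equation

We now work directly with (1). Put

$$\phi_X=4\arctan e^{x-X},\qquad \chi_X=\partial_x\phi_X=\frac{2}{\cosh(x-X)},\qquad \langle g,h\rangle=\int gh\,dx.$$

Let $u_\infty$ be the small static solution without a fluxon, constructed below. We consider solutions with $\phi-\phi_0-u_\infty\in H^1$ and $\phi_t\in L^2$. Their existence, uniqueness and energy balance are standard; see [14] for one impurity and $\alpha=\gamma=0$. Further impurities add terms of the same type, and damping and bias add terms that are Lipschitz in the energy space.

Near the kinks, the centre $X(t)$ is defined by $\langle\phi-\phi_X,\chi_X\rangle=0$. An *incoming fluxon* is a solution that satisfies, at $t=0$,

$$X<a_1,\qquad |V(X)|\le\gamma,\qquad \|\phi-\phi_X-u_\infty\|_{H^1}^2+\|\phi_t\|_{L^2}^2\le\gamma.$$

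For small $\gamma$ this includes a distant fluxon at rest or moving at the equilibrium velocity. It is transmitted if $X(t)\to+\infty$.

**Theorem 3.** *For every $\epsilon\in(0,1)$ there is $H_0>0$, independent of $\alpha$, such that the following holds for all $\alpha>0$, $0<H\le H_0$ and $N\ge N_0(\epsilon,\alpha)$.*

*(a) Some array of $N$ microshorts of height $H$ transmits every incoming fluxon at*

$$\gamma=(1+\epsilon)\frac{H\ln N}{\pi^3N}.$$

*At the same bias, so does some array of $N$ microshorts whose strongest amplitude is $\mu=H/(2\kappa)$.*

*(b) No array of $N$ microshorts of height $H$ transmits an incoming fluxon at*

$$\gamma<(1-\epsilon)\frac{H\ln\min(N,1/H)}{\pi^3N}.$$

In this subsection constants are also independent of the array and of $H$, and they depend on $\alpha$ only where indicated.

**Static profiles.** Let $\sigma=\|m\|+\gamma$ be small. In this step the array may be infinite. We have

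$$\mathcal L_X:=-\partial_x^2+\cos\phi_X=\mathcal D^*\mathcal D,\qquad \mathcal D=\partial_x+\tanh(x-X),\qquad \mathcal D\mathcal D^*=1-\partial_x^2.$$

Hence $\mathcal L_X\ge1$ on the orthogonal complement of $\chi_X$. Its inverse there is $G_X=\mathcal D^*(1-\partial_x^2)^{-2}\mathcal D$, with kernel

$$G_X(x,y)=\frac{e^{-|x-y|}}2-\frac{1+2|x-y|+e^{-2|x-y|}}{8\cosh(x-X)\cosh(y-X)}.\tag{18}$$

Put $R_X(u)=\sin(\phi_X+u)-\sin\phi_X-u\cos\phi_X$ and consider

$$u=-G_X\Xi,\qquad \Xi=\gamma+R_X(u)+m\sin(\phi_X+u).\tag{19}$$

Fix $\beta<\pi/2$; constants may depend on it. For $|\mathrm{Im}\,X|\le\beta$ the kernel and its $x$-derivative are bounded by $Ce^{-|x-y|/2}$. Moreover, $\int e^{-|x-y|/4}\,d|m|(y)\le C\|m\|$. Thus (19) is a contraction on a ball $\|u\|_\infty\le C\sigma$, and its solution $u_X$ is holomorphic in $X$. The Lipschitz constant is $O(\sigma)$ both in the supremum norm and in the weighted norms $\sup e^{\pm|x-\mathrm{Re}X|/4}|u|$.

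Replacing $\phi_X$ by $0$ and keeping only the first term of (18) defines $u_\infty$. It satisfies $|u_\infty|+|u_\infty'|\le C\gamma$. The two fixed-point maps differ by $O(\sigma e^{-|x-\mathrm{Re}X|/2})$. The weighted estimate, with Cauchy's estimate for the $X$-derivative, therefore gives for real $X$

$$|u_X-u_\infty|+|\partial_x(u_X-u_\infty)|+|\partial_Xu_X|\le C\sigma e^{-|x-X|/4}.\tag{20}$$

Since $\int\chi_X^2=8$, $\int\chi_X=2\pi$ and $\chi_X\sin\phi_X=2K'(x-X)$, the profile $\Phi_X=\phi_X+u_X$ satisfies

$$-\Phi_X''+(1+m)\sin\Phi_X+\gamma=\tfrac18f(X)\chi_X,\qquad f=\langle\Xi,\chi_X\rangle=2F-2V'(X)+r(X).\tag{21}$$

The remainder is

$$r=\big\langle R_X(u_X)+m(\sin\Phi_X-\sin\phi_X),\ \chi_X\big\rangle,$$

and it is $O(\sigma^2)$ throughout the strip.

Let $\tilde m$ be a second array with $\|\tilde m\|\le C\sigma$, and let $\tilde u_X,\tilde r$ be its correction and remainder at zero bias. For real $X$ put $Z=\int e^{-|x-X|/4}\,d|m-\tilde m|$. Subtracting the two equations (19) gives $|u_X-\tilde u_X|\le C(\gamma+Z)e^{|x-X|/4}$. Inserting this in the formula for $r$, we get

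$$|r(X)-\tilde r(X)|\le C\sigma(\gamma+Z).\tag{22}$$

**Dynamics.** Write $\phi=\Phi_X+w$, so that $w\perp\chi_X$. Put $\mathcal N=\|w\|_{H^1}^2+\|\phi_t\|_{L^2}^2$.

**Lemma 4.** *Let $\|m\|$ be below an absolute constant and let $\gamma\le\gamma_0(\alpha)$. An incoming fluxon satisfies $\mathcal N\le C\sigma$ and $|\dot X|\le C\sqrt{\mathcal N}$ for all $t\ge0$. There is a function $\mathcal E(t)$ such that*

$$\frac d{dt}(\mathcal E-FX)\le-c_\alpha\mathcal N,\qquad \mathcal E=V(X)+\Theta+O(\|m\|^2+\gamma),\qquad c\mathcal N\le\Theta\le C\mathcal N.\tag{23}$$

*If $f>0$ on the whole real line, the fluxon is transmitted.*

*Proof.* With $\psi=\phi-u_\infty$, define the potential energy

$$\mathcal V(\phi)=\int\frac{\psi_x^2}2\,dx+\int(1+m)\big[\cos u_\infty\,(1-\cos\psi)+\sin u_\infty\,(\sin\psi-\psi+2\pi\mathbf 1_{x>0})\big]dx.$$

Since $u_\infty''=(1+m)\sin u_\infty+\gamma$, its variation is $-\phi_{xx}+(1+m)\sin\phi+\gamma$. Thus $\frac12\|\phi_t\|^2+\mathcal V$ decreases at the rate $\alpha\|\phi_t\|^2$.

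Evaluate $\mathcal V$ at $\Phi_X$. The kink is a critical point of the unperturbed energy, with value $8$, and $1-\cos\phi_X=2K(x-X)$. By (20), the terms without $\sin u_\infty$ give $8+2V(X)+O(\sigma^2)$. Moving the step from $0$ to $X$ in the remaining term produces

$$2\pi\int_0^X(u_\infty''-\gamma)\,dx=-2FX+O(\gamma)$$

and leaves a localized integral of size $O(\gamma)$. Hence

$$\mathcal V(\Phi_X)=8-2FX+2V(X)+O(\|m\|^2+\gamma).\tag{24}$$

Assume for now that $\mathcal N$ is below a small absolute constant. Differentiating the definition of $X$ gives $|\dot X|\le C\|\phi_t\|$. By (21), the first variation of $\mathcal V$ at $\Phi_X$ vanishes on $w$. Also $\langle w,\mathcal L_Xw\rangle\ge\frac13\|w\|_{H^1}^2$ and $\int w^2\,d|m|\le C\|m\|\,\|w\|_{H^1}^2$. Therefore both $\mathcal V(\phi)-\mathcal V(\Phi_X)$ and $\mathcal V'(\phi)w$ are comparable to $\|w\|_{H^1}^2$. It follows that

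$$\frac d{dt}\langle w,\phi_t\rangle=\langle\phi_t-\dot X\partial_X\Phi_X,\phi_t\rangle-\alpha\langle w,\phi_t\rangle-\mathcal V'(\phi)w\le C_\alpha\|\phi_t\|^2-c\|w\|_{H^1}^2.$$

For a sufficiently small $\nu=\nu(\alpha)>0$, the function

$$\mathcal E=\tfrac12\Big[\tfrac12\|\phi_t\|^2+\mathcal V(\phi)+\nu\langle w,\phi_t\rangle-8\Big]+FX$$

then satisfies (23).

In particular, $\dot{\mathcal E}\le-c_\alpha\mathcal N+C\gamma\sqrt{\mathcal N}$. For $\gamma\le\gamma_0(\alpha)$ this is negative whenever $\mathcal N>\gamma$. Initially, and whenever $\mathcal N\le\gamma$, we have $\mathcal E\le C\sigma$. Hence $\mathcal E\le C\sigma$ and $\mathcal N\le C\sigma$. By continuity, the smallness assumption holds for all time.

Since $\mathcal E$ is bounded and $\mathcal E-FX$ is monotone, either $X\to+\infty$, or $X$ is bounded and $\int_0^\infty\mathcal N\,dt<\infty$. Testing (1) with $\chi_X$ and using (21) gives

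$$\frac d{dt}\langle\phi_t,\chi_X\rangle=-f(X)+O_\alpha(\sqrt{\mathcal N}).$$

In the second case the time average of $f(X(t))$ therefore tends to zero. This is impossible if $f>0$, because $X$ stays in a compact set. ∎

*Proof of Theorem 3(a).* We add a small, slowly decaying descent to the ramp, to absorb the remainder $r$ near its edge. Fix a small $\theta>0$ and take

$$\beta=\frac{(1-\theta)\pi}2,\qquad a=\frac{2\pi\beta}{\ln N},\qquad \ell=16\ln N,\qquad J=N-2-\lceil\ell/a\rceil.$$

Define the array of Lemma 3 by its increments

$$d_j=\frac{(1+\theta')\rho}J\,\mathbf 1_{-J\le j<0}-\rho\,\mathbf 1_{j=0}-\theta\rho a\,e^{-|ja|/8}\,\mathbf 1_{|ja|\le\ell}.$$

Here $\theta'\le17\theta$ is chosen so that $\sum d_j=0$. For large $N$ all $\rho_j$ are nonnegative, and fewer than $N$ are nonzero. The height lies between $(2-o(1))\rho$ and $(2+34\theta+o(1))\rho$.

For the first assertion, choose $\rho$ so that the height is $H$. For the second, take $\rho=\kappa\mu/(1-4a)$ and add the given microshort at $b$. In both cases $2\rho\le(1+o(1))H$, and $\sigma=O(\rho)$ at the stated bias.

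Put $s=\rho/(Ja)$. Apply (14) to the three parts of $d_j$, and use (17) for the added microshort. Since $\rho\omega$ and $\rho e^{-\ell/8}$ are $o(s)$,

$$V'(X)\le[2+34\theta+o(1)]s-c\theta\rho\,e^{-|X|/8}.\tag{25}$$

Given a real $X$, let $i$ be the integer nearest to $X/a$. We compare $m$ with the periodic array $\tilde m=a\rho_i\sum_j\delta(x-ja)$. Its remainder $\tilde r$ has period $a$, and it is odd by the symmetry $\phi(x)\mapsto2\pi-\phi(-x)$. It is also holomorphic and $O(\rho^2)$ for $|\mathrm{Im}\,X|\le\beta$. Its mean thus vanishes, and its $l$th Fourier coefficient is $O(\rho^2e^{-2\pi\beta|l|/a})$. Hence $|\tilde r|\le C\rho^2/N$ on the real line.

Writing $\rho_j-\rho_i$ as a sum of increments gives

$$Z\le C\sum_j|d_j|e^{-|ja-X|/4}+C\rho e^{-|X|/4}\le C(s+\rho e^{-|X|/8}),$$

where the term $C\rho e^{-|X|/4}$ accounts for the added microshort. By (22),

$$|r(X)|\le C_\theta\,\rho\,(\gamma+s+\rho e^{-|X|/8}).\tag{26}$$

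Choose $H_0$ so small that $C_\theta\rho\le\min(c,1)\theta$, with $c$ as in (25). Then (21), (25) and (26) give $f>0$ everywhere, provided $F\ge(2+C\theta)s$ with an absolute constant $C$. Finally,

$$2s\le(1+o(1))\frac{H\ln N}{(1-\theta)\pi^2N}.$$

The stated bias therefore suffices when $\theta$ is small in terms of $\epsilon$. Lemma 4 completes the proof. ∎

*Proof of Theorem 3(b).* Suppose a fluxon is transmitted at $F\le H\ln N/N$. Let $t(x)$ be the first time its centre reaches $x$, and put $E(x)=\mathcal E(t(x))$. By (23), $E(x)-Fx$ is nonincreasing, so $E$ can jump only downward.

Initially $E=O(H^2+\gamma)$. At the maximum of $V$ we have $E\ge H-O(H^2+\gamma)$. Thus there is an open interval $I$ on which $E$ rises from $\epsilon H/4$ to $(1-\epsilon/4)H$ while staying between these levels. Its length satisfies $L\ge(1-\epsilon/2)H/F$, and the variation of $E$ on it is at most $2FL$.

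Integrating (23) over the corresponding time interval gives

$$\int_I\mathcal N(t(x))\,dx\le\int\mathcal N|\dot X|\,dt\le C_\alpha FL.$$

Hence $\zeta\le C_\alpha F+CH^2$. Lemma 2 with $A=\epsilon H/4$ yields

$$e^{-\pi^2N/L}\le C_{\alpha,\epsilon}\frac{\ln N}N+C_\epsilon H\le\min(N,1/H)^{-(1-\epsilon/2)}$$

for $H\le H_0(\epsilon)$ and $N\ge N_0(\epsilon,\alpha)$. Combining this with the bound on $L$, we obtain

$$F\ge(1-\epsilon/2)^2\,\frac{H\ln\min(N,1/H)}{\pi^2N},$$

which proves (b). ∎

## 4 Conclusions

The reduction of the threshold current observed in [5] for up to five impurities can be continued to zero, and its optimal rate is $\ln N/N$. In the McLaughlin–Scott equations, the least threshold for an array of height $H$ is asymptotic to $H\ln N/(\pi^3N)$. It is reached by a linear ramp of microshorts at the resonant distance $\pi^2/\ln N$. Unequal spacing, mixed signs and inertia cannot improve the leading term.

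The effect is not an artefact of the collective-coordinate approximation. In the full SG equation, a sufficiently weak but fixed microshort can be crossed at a bias of order $\ln N/N$, whatever the dissipation.

Two gaps remain. When the strongest amplitude is prescribed instead of the height, we determine the leading constant only for microshorts in the limit of weak dissipation, where it is $\mu/\pi^3$. For the SG equation, the upper and lower bounds agree up to a factor $1+O(\epsilon)$ when $N_0\le N\le1/H$. For larger $N$ they differ by the further factor $\ln N/\ln(1/H)$.

All the results concern point impurities and large $N$, and we have not estimated $H_0$ or $N_0$. A natural next step is to allow impurities of finite width, since the optimal spacing shrinks, although slowly, as $N$ grows.
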